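\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\scha}{\mathcal{A}}
\newcommand{\schb}{\mathcal{B}}
\newcommand{\sche}{\mathcal{E}}
\newcommand{\schg}{\mathcal{G}}
\newcommand{\schh}{\mathcal{H}}
\newcommand{\schk}{\mathcal{K}}
\newcommand{\schp}{\mathcal{P}}
\newcommand{\scht}{\mathcal{T}}
\newcommand{\schx}{\mathcal{X}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shu}{\mathscr{U}}
\newcommand{\Num}{\textup{\textsf{N}}}
\newcommand{\Serre}{\textup{\textsf{S}}}
\newcommand{\Db}{\textup{\textbf{D}}^b}
\newcommand{\Stwo}{\mathfrak{S}_2}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\defi}[1]{{\textbf{\emph{#1}}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Stab}{Stab}
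\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Indecomposable Enriques categories via one heart]
{Indecomposable Enriques categories via one heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that the Kuznetsov components of quartic double solids and special Gushel--Mukai threefolds are indecomposable. The proof compares Euler characteristics in one well-chosen heart, and it covers ordinary Gushel--Mukai threefolds as well.
\end{abstract}

\maketitle
\thispagestyle{plain}

\section{Introduction}
Semiorthogonal decompositions cut a derived category into smaller pieces, and one would like to know when a piece cannot be cut any further. A triangulated category is called \emph{indecomposable} if its only admissible subcategories are zero and itself. Examples include connected Calabi--Yau categories \cite{Ku19} and the derived categories of curves of positive genus \cite{Oka11} and of many other varieties \cite{KO18}.

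We consider this property for two families of categories coming from smooth Fano threefolds.

\begin{definition}
A \defi{quartic double solid} $Y$ is a double cover of $\bp^3$ with a smooth quartic branch surface. Writing $\sho_Y(1)$ for the pullback of $\sho_{\bp^3}(1)$, its \defi{Kuznetsov component} is
$$\schk_Y:=\langle\sho_Y,\sho_Y(1)\rangle^{\perp}\subset\Db(Y).$$
\end{definition}

\begin{definition}
A \defi{Gushel--Mukai threefold} $Y$ is a smooth transverse intersection of the cone over $\Gr(2,5)$ with a $\bp^7$ and a quadric. The projection $Y\rightarrow\Gr(2,5)$ is either an embedding or a double cover of its image, and $Y$ is called \emph{ordinary} or \emph{special} accordingly. Writing $\shu_Y$ for the pullback of the tautological bundle, its \defi{Kuznetsov component} is
$$\schg_Y:=\langle\sho_Y,\shu_Y^\vee\rangle^{\perp}\subset\Db(Y).$$
\end{definition}

For quartic double solids and special Gushel--Mukai threefolds, the following result is due to Liu \cite[Theorem 1.3]{Liu26}, in response to \cite[Remark 2.18]{KP18}.

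\begin{theorem}[Theorem \ref{5_main}]\label{1_main}
Let $Y$ be a quartic double solid or any Gushel--Mukai threefold. Then the Kuznetsov component of $Y$ is indecomposable.
\end{theorem}

\begin{remark}
The same argument removes the conjectural assumptions from \cite[Corollaries 5.10 and 5.11]{Liu26}, see Section \ref{SS_5.3}.
\end{remark}

The proof in \cite{Liu26} passes to a K3 surface and attaches a spherical twist to an admissible subcategory. It then treats two numerical types separately, using Hochschild homology, the orientation theorem for autoequivalences of K3 surfaces, and the uniqueness of Serre-invariant stability conditions. None of this is needed here. The inputs specific to these categories are their Euler forms and the existence of one Serre-invariant stability condition, both of which also enter \cite{Liu26}. (A simpler, AI-generated proof of a similar kind is mentioned in \cite{Liu26} but not given there. We have not seen it.)

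The idea is as follows. If $\RHom(B,A)=0$, then $\chi(H^j(B),H^i(A))\geq0$ for the cohomology objects in any heart of the stability condition. On the other hand, one can choose the heart so that $\chi(-,\sum_i[H^i(A)])$ is non-positive on it. Equality must hold, and this confines all the objects $H^j(B)$ to a single phase. As a result every semiorthogonal decomposition is orthogonal, and orthogonal decompositions are easy to exclude.

The first inequality comes from a two-object form of Mukai's lemma \cite{Mu87}; see \cite{HMS08} for K3 categories and \cite[Lemma 5.12]{PY22} for Kuznetsov components. Pirozhkov \cite{Pir23} uses the corresponding estimate for cohomology sheaves to study admissible subcategories of $\Db(\bp^2)$, and \cite[Section 5]{KOT21} controls admissible subcategories by stability conditions of global dimension at most one. The heart is selected by maximizing the length of a signed sum of vectors, a trick taken from Bang's solution of the plank problem \cite{Ba51}.

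\subsection*{Organization}
Section 2 fixes the notation. Section 3 proves the inequality and constructs the heart. Section 4 combines them into a general criterion. Section 5 deduces Theorem \ref{1_main} and two further consequences.

\subsection*{Conventions}
The base field is $\bc$, and all subcategories are strictly full.

\section{Preliminaries}
In Sections 2--4, we fix a triangulated category $\scht$ such that $\bigoplus_n\Hom(E,F[n])$ is finite-dimensional for all objects $E$ and $F$. We assume that $\scht$ has a Serre functor $\Serre$ and put $\amalg:=\Serre[-2]$, so that Serre duality reads
\begin{equation}\label{2_duality}
\Hom(E,F[n])\cong\Hom(F,\amalg E[2-n])^\vee.
\end{equation}
The numerical Grothendieck group $\Num(\scht)$ is the quotient of the Grothendieck group by the radical of the Euler form $\chi(E,F)=\sum(-1)^n\dim\Hom(E,F[n])$. We assume that it is a lattice of finite rank.

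\subsection{Admissible subcategories}
A \defi{semiorthogonal decomposition} $\scht=\langle\scha,\schb\rangle$ is a pair of triangulated subcategories such that $\Hom(\schb,\scha)=0$ and every object $E$ fits into an exact triangle
\begin{equation}\label{2_triangle}
B_E\rightarrow E\rightarrow A_E\qquad\text{with }A_E\in\scha\text{ and }B_E\in\schb.
\end{equation}
It is \defi{orthogonal} if $\Hom(\scha,\schb)=0$ as well, and then $E\cong A_E\oplus B_E$. An admissible subcategory $\schb$ other than zero and $\scht$ gives a decomposition $\langle\schb^\perp,\schb\rangle$ with two non-zero components.

\subsection{Stability conditions}
By a \defi{stability condition} we mean a Bridgeland stability condition $\sigma=(\schp,Z)$ with central charge $Z\colon\Num(\scht)\rightarrow\bc$ and with the support property. Thus $\schp(\phi)$ consists of zero and the semistable objects of phase $\phi$, and $Z(E)\in\br_{>0}\cdot e^{\pi\sqrt{-1}\phi}$ for $0\neq E\in\schp(\phi)$. We call $\sigma$ \defi{$\amalg$-fixed} if $\amalg$ preserves $Z$ and $\amalg\schp(\phi)=\schp(\phi)$ for all $\phi$.

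We use two standard facts from \cite{Bri07}. First, for every $\theta\in\br$ the category $\schp(\theta-1,\theta]$ is the heart of a bounded t-structure. The Harder--Narasimhan factors of the cohomology object $H^i(E)$ are those factors of $E[i]$ which lie in this heart. Second, the stability conditions form a manifold $\Stab(\scht)$, and the map $\sigma\mapsto Z$ is a local homeomorphism to $\Hom(\Num(\scht),\bc)$.

\section{Technical preparations}
This section provides the two inequalities that will be played against each other.

\subsection{Cohomology of semiorthogonal objects}
We start with Mukai's lemma for two objects.

\begin{proposition}\label{3_Mukai}
Consider exact triangles $A'\rightarrow A\rightarrow A''$ and $B'\rightarrow B\rightarrow B''$ with
$$\Hom(B',A'')=0\quad\text{and}\quad\Hom(B'',A'[2])=0.$$
If $\Hom(B,A[1])=0$, then $\Hom(B',A'[1])=0$ and $\Hom(B'',A''[1])=0$.

\begin{proof}
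A morphism $f\colon B'\rightarrow A'[1]$ extends to $B$, because $\Hom(B'',A'[2])=0$. So its composite with $A'[1]\rightarrow A[1]$ factors through a morphism $B\rightarrow A[1]$ and vanishes. Hence $f$ comes from $\Hom(B',A'')=0$.

A morphism $g\colon B''\rightarrow A''[1]$ lifts to $A[1]$, again because $\Hom(B'',A'[2])=0$. So its composite with $B\rightarrow B''$ factors through a morphism $B\rightarrow A[1]$ and vanishes. Hence $g$ comes from $\Hom(B'[1],A''[1])=0$.
\end{proof}
\end{proposition}

\begin{corollary}\label{3_inequality}
Let $\schh$ be the heart of a bounded t-structure with $\amalg\schh=\schh$. If $\Hom(B,A[n])=0$ for all $n$, then the cohomology objects in $\schh$ satisfy
$$\chi(H^j(B),H^i(A))\geq0\qquad\text{for all }i,j.$$

\begin{proof}
After shifting $A$ and $B$, we may take $i=j=0$. For any objects $E,F$ and any integer $m$, the truncations satisfy
$$\Hom(F_{\leq m},E_{>m})=0\quad\text{and}\quad\Hom(F_{>m},E_{\leq m}[2])\cong\Hom(E_{\leq m},\amalg F_{>m})^\vee=0.$$
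So Proposition \ref{3_Mukai} applies to truncation triangles. Applied to $A$ and $B$ with $m=0$, it gives $\Hom(B_{\leq0},A_{\leq0}[1])=0$. Applied to $A_{\leq0}$ and $B_{\leq0}$ with $m=-1$, it gives $\Hom(H^0(B),H^0(A)[1])=0$.

By \eqref{2_duality}, two objects of $\schh$ have morphisms only in degrees $0$, $1$ and $2$. The only negative term of $\chi(H^0(B),H^0(A))$ is therefore zero.
\end{proof}
\end{corollary}

\subsection{The choice of a heart}\label{SS_3.2}
In this subsection, we assume the following:
\begin{itemize}
	\item[(a)] $\Num(\scht)$ has rank two, and $\chi$ is symmetric and negative definite;
	\item[(b)] $\scht$ has a $\amalg$-fixed stability condition.
\end{itemize}
Then $(x,y):=-\chi(x,y)$ makes $\Num(\scht)_\br$ a Euclidean plane.

\begin{proposition}\label{3_normalization}
There is a $\amalg$-fixed stability condition $\sigma=(\schp,Z)$ for which $Z_\br\colon\Num(\scht)_\br\rightarrow\bc$ is bijective.

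\begin{proof}
One has $\chi(x,\amalg y)=\chi(y,x)=\chi(x,y)$ by \eqref{2_duality} and (a). So $\amalg$ acts trivially on $\Num(\scht)$, and its action on $\Stab(\scht)$ does not change central charges. Since $\sigma\mapsto Z$ is a local homeomorphism, $\amalg$ fixes a whole neighborhood of the stability condition in (b). The central charges occurring in this neighborhood form a non-empty open set, so one of them is bijective over $\br$.
\end{proof}
\end{proposition}

We fix such a $\sigma$ from now on. The class $[A]=\sum(-1)^i[H^i(A)]$ of a non-zero object may vanish, so we work instead with the same sum taken without signs.

\begin{proposition}\label{3_heart}
For every non-zero object $A$, there is a real number $\theta$ with the following property. Take cohomology in the heart $\schh=\schp(\theta-1,\theta]$ and put $w=\sum_i[H^i(A)]$. Then
$$(w,[M])\geq0\qquad\text{for all }M\in\schh,$$
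with equality if and only if $M\in\schp(\theta)$.

\begin{proof}
Let $A_1,\dots,A_n$ be the Harder--Narasimhan factors of $A$. Their classes $a_1,\dots,a_n$ are non-zero. Choose signs $\epsilon_k=\pm1$ for which $v=\sum\epsilon_ka_k$ is as long as possible. Expanding $\|v-2\epsilon_ka_k\|^2\leq\|v\|^2$ gives
\begin{equation}\label{3_Bang}
(v,\epsilon_ka_k)\geq\|a_k\|^2>0\qquad\text{for every }k.
\end{equation}
In particular $v\neq0$, so $Z_\br$ maps the open half-plane $\{x\mid(v,x)>0\}$ onto
$$\{re^{\pi\sqrt{-1}\phi}\mid r>0,\ \theta-1<\phi<\theta\}$$
for some $\theta$. Thus $(v,-)$ is positive on semistable objects with phase in $(\theta-1,\theta)$ and zero on those with phase $\theta$. By Harder--Narasimhan filtrations, $(v,[M])\geq0$ for all $M\in\schh$, with equality exactly when $M\in\schp(\theta)$.

It remains to see that $w=v$. Each $A_k$ has exactly one shift in $\schh$. The class of this shift is $\pm a_k$ and pairs non-negatively with $v$, so it equals $\epsilon_ka_k$ by \eqref{3_Bang}. These $n$ shifts are precisely the Harder--Narasimhan factors of the objects $H^i(A)$. Hence $w=\sum\epsilon_ka_k=v$.
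\end{proof}
\end{proposition}

\section{The general criterion}
We now compare Corollary \ref{3_inequality} with Proposition \ref{3_heart}.

\begin{theorem}\label{4_criterion}
Suppose that $\scht$ satisfies the conditions \textup{(a)} and \textup{(b)} of Section \ref{SS_3.2}. Then every semiorthogonal decomposition $\scht=\langle\scha,\schb\rangle$ is orthogonal.

\begin{proof}
We may assume that $\scha$ and $\schb$ are non-zero. Pick $0\neq A\in\scha$ and take $\theta$, $\schh$ and $w$ from Proposition \ref{3_heart}. Corollary \ref{3_inequality} applies to $\schh$, since $\sigma$ is $\amalg$-fixed. Define
$$\scht_\theta:=\{E\in\scht\mid H^j(E)\in\schp(\theta)\text{ for all }j\}.$$
The subcategory $\schp(\theta)\subset\schh$ is the zero locus of the non-negative additive function $(w,-)$, so it is closed under subobjects, quotients and extensions. By the long exact cohomology sequence, $\scht_\theta$ is triangulated. Moreover $\Serre\scht_\theta=\scht_\theta$, because $\sigma$ is $\amalg$-fixed. We will show that $\schb=\scht_\theta$.

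First, one has $\schb\subset\scht_\theta$. Indeed, for any $B\in\schb$ and any $j$, Proposition \ref{3_heart} and Corollary \ref{3_inequality} give
$$0\leq(w,[H^j(B)])=-\sum_i\chi(H^j(B),H^i(A))\leq0.$$
So equality holds and $H^j(B)\in\schp(\theta)$.

Next, one has $\scha\cap\scht_\theta=0$. Otherwise, there are $A'\in\scha$ and $B\in\schb$ with non-zero cohomology objects $H^i(A')$ and $H^j(B)$ that both lie in $\schp(\theta)$. Their classes are positive multiples of each other, as $Z_\br$ is injective. Then $\chi(H^j(B),H^i(A'))<0$ by (a), contradicting Corollary \ref{3_inequality}.

Now let $E\in\scht_\theta$. The first two terms of the triangle \eqref{2_triangle} lie in $\scht_\theta$, so $A_E$ lies in $\scha\cap\scht_\theta=0$ and $E\in\schb$. Thus $\schb=\scht_\theta$, and in particular $\Serre^{-1}\schb=\schb$. For all $E\in\scha$ and $F\in\schb$, Serre duality gives
$$\Hom(E,F)\cong\Hom(\Serre^{-1}F,E)^\vee=0.\qedhere$$
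\end{proof}
\end{theorem}

\section{The applications}
Let $Y$ be a quartic double solid or a Gushel--Mukai threefold. We write its Kuznetsov component as $\schx=\langle\sho_Y,V\rangle^\perp$, where $V$ is $\sho_Y(1)$ or $\shu_Y^\vee$ respectively. The pair $(\sho_Y,V)$ is exceptional, and $\chi(\sho_Y,V)$ equals $4$ or $5$ respectively, see \cite{Ku09,KP18}.

\subsection{Two known inputs}
The conditions (a) and (b) for $\schx$ are in the literature. For Gushel--Mukai threefolds, some of the references use $\langle\shu_Y,\sho_Y\rangle^\perp$, which is equivalent to $\schg_Y$ by a mutation \cite[Section 2.2]{PR23}.

\begin{proposition}[{\cite[Proof of Proposition 3.9]{Ku09}}]\label{5_numerical}
One has $\Num(\schx)\cong\bz^2$. In a suitable basis, the Euler form is given by
$$\begin{pmatrix}-1&-1\\-1&-2\end{pmatrix}\text{ for }\schk_Y\qquad\text{and}\qquad\begin{pmatrix}-2&-3\\-3&-5\end{pmatrix}\text{ for }\schg_Y.$$
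In particular, it is symmetric and negative definite.
\end{proposition}

\begin{theorem}[\cite{BLMS23,PY22,PR23}]\label{5_stability}
The category $\schx$ has a stability condition fixed by $\amalg=\Serre_\schx[-2]$.
\end{theorem}

\begin{remark}
The stability conditions are those of \cite[Theorems 6.8 and 6.9]{BLMS23}. For the two families of double covers treated in \cite{Liu26}, their invariance is immediate. In these cases $\amalg$ is the pullback along the covering involution, by \cite[Corollary 4.6]{Ku19} and \cite[Proposition 2.6]{KP18}. The construction in \cite{BLMS23} depends only on coherent sheaves, the polarization, the Chern character and the exceptional pair, and the involution preserves all of these. For an arbitrary Gushel--Mukai threefold, the invariance is \cite[Theorem 1.1]{PR23}.
\end{remark}

\subsection{The conclusion}
It remains to exclude orthogonal decompositions. This is known (for $\schg_Y$ it follows from the Hochschild cohomology computed in \cite{KP18}). We include a direct proof, modeled on \cite[Example 3.2]{Bri99}.

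\begin{proposition}\label{5_connected}
If $\schx=\langle\scha,\schb\rangle$ is orthogonal, then $\scha=0$ or $\schb=0$.

\begin{proof}
For a closed point $y\in Y$, the evaluation triangles
$$\RHom(V,\sho_y)\otimes V\rightarrow\sho_y\rightarrow Q_y\quad\text{and}\quad\RHom(\sho_Y,Q_y)\otimes\sho_Y\rightarrow Q_y\rightarrow P_y$$
define an object $P_y\in\schx$ such that
\begin{equation}\label{5_adjunction}
\RHom(P_y,E)\cong\RHom(\sho_y,E)\qquad\text{for all }E\in\schx.
\end{equation}
The right-hand side is non-zero exactly when $y$ lies in the support of $E$.

The complex $Q_y$ lives in degrees $\geq-1$. So the first term of each triangle is a direct sum of objects $W[k]$, where $W$ is a vector bundle and $k\leq1$. On a smooth threefold one has $\Hom(\sho_y,W[n])=0$ for $n\leq2$, and therefore
$$\Hom(P_y,P_y)\cong\Hom(\sho_y,P_y)\cong\Hom(\sho_y,Q_y)\cong\Hom(\sho_y,\sho_y)=\bc.$$
Hence $P_y$ is not a non-trivial direct sum, and it lies in $\scha$ or in $\schb$.

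With $r=\rank V$, the triangles give $\rank P_y=r\chi(\sho_Y,V)-r^2-1$, which is $2$ or $5$. So the support of $P_y$ is all of $Y$, and \eqref{5_adjunction} shows that $\RHom(P_z,P_y)\neq0$ for any two points $y,z$. All the objects $P_y$ thus lie in the same component. By \eqref{5_adjunction} again, every object of the other component has empty support and is zero.
\end{proof}
\end{proposition}

\begin{theorem}[Theorem \ref{1_main}]\label{5_main}
The only admissible subcategories of $\schx$ are zero and $\schx$.

\begin{proof}
Let $\schb\subset\schx$ be admissible. By Proposition \ref{5_numerical} and Theorem \ref{5_stability}, we can apply Theorem \ref{4_criterion}, so $\schx=\langle\schb^\perp,\schb\rangle$ is orthogonal. One of the two components vanishes by Proposition \ref{5_connected}.
\end{proof}
\end{theorem}

\subsection{Further consequences}\label{SS_5.3}
The Kuznetsov component of a Gushel--Mukai fivefold is equivalent to that of a Gushel--Mukai threefold by the duality theorem \cite[Theorem 1.6]{KP23}, see also \cite[Section 2.3]{PR23}. This gives the following.

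\begin{corollary}
Every odd-dimensional Gushel--Mukai variety has an indecomposable Kuznetsov component.
\end{corollary}

The criterion also applies to abstract Enriques categories. Recall from \cite[Section 2.5]{Liu26} that, on an Enriques category $\sche$ over a K3 surface $S$, the functor $\amalg$ generates an $\Stwo$-action whose equivariant category $\sche_{\Stwo}$ is equivalent to $\Db(S)$.

\begin{corollary}\label{5_Enriques}
An Enriques category $\sche$ over a K3 surface is indecomposable if it satisfies the conditions \textup{(a)} and \textup{(b)} of Section \ref{SS_3.2}.

\begin{proof}
Suppose that $\sche=\langle\scha,\schb\rangle$ with both components non-zero. The decomposition is orthogonal by Theorem \ref{4_criterion}, so $\amalg$ preserves both components by \eqref{2_duality}. Then $\Db(S)$ is the orthogonal sum of $\scha_{\Stwo}$ and $\schb_{\Stwo}$. Both summands are non-zero, since they contain equivariant objects of the form $E\oplus\amalg E$. This is impossible because $S$ is connected \cite[Example 3.2]{Bri99}.
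\end{proof}
\end{corollary}

\begin{remark}
Consider the Enriques categories over Bridgeland--Enriques general K3 surfaces in \cite[Theorem 5.7]{Liu26}. They satisfy (a) by \cite[Proposition 5.8]{Liu26}. They carry a stability condition induced from $\Db(S)$ by \cite[Theorem 5.7(1), Propositions 3.4 and 5.9(1)]{Liu26}. It is $\amalg$-fixed, because the forgetful functor to $\Db(S)$ is invariant under $\amalg$. So Corollary \ref{5_Enriques} shows that these categories are indecomposable, without the extra assumptions of \cite[Corollaries 5.10 and 5.11]{Liu26}. This remark is the only place where we use results of \cite{Liu26}.
\end{remark}

\end{document}
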